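\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\infconv}{\mathbin{\square}}
\newcommand*{\HS}{\mathrm{HS}}
\newcommand*{\step}[1]{\emph{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal isoperimetry for convex sets]{On the optimal isoperimetric inequality for convex sets under log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that under every log-concave measure, a convex set of measure at most $2^{-p}$ grows at rate at least $cp$ when it is enlarged by the $L_p$-centroid body, where $c>0$ is universal. This is the isoperimetric form, for convex sets, of the concentration conjecture of Lata{\l}a and Wojtaszczyk. We deduce a dimension-free modified log-Sobolev inequality for log-concave perturbations, with the cumulant-generating function as the energy, and lower deviation bounds for arbitrary norms in terms of weak moments.
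\end{abstract}

\maketitle

\section{Introduction}

Several central problems about log-concave measures ask whether linear functions are, up to a universal constant, the least concentrated of all Lipschitz functions. The Kannan--Lov\'asz--Simonovits (KLS) conjecture asks this for the variance and the Euclidean norm. This paper concerns the version which involves all norms and all deviation probabilities.

Let $X$ be a random vector in $\RR^n$ and let $\varphi:\RR^n\to[0,\infty]$. Write $f\infconv\varphi(x)=\inf_y\{f(y)+\varphi(x-y)\}$. Maurey's \emph{infimum convolution inequality} \cite{Maurey} with cost $\varphi$ states that
\begin{equation}\label{eq:IC}
\EE e^{f\infconv\varphi(X)}\,\EE e^{-f(X)}\le 1
\end{equation}
for all bounded measurable $f$. Its \emph{convex} version requires \eqref{eq:IC} for convex $f$ bounded from below. Lata{\l}a and Wojtaszczyk \cite{LW} conjectured that every symmetric log-concave vector satisfies \eqref{eq:IC} with its Cram\'er transform as the cost, up to a universal rescaling. The geometric form of their conjecture is
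\begin{equation}\label{eq:CI}
\mu(A+\beta Z_p)\ge\min\{e^p\mu(A),1/2\},\qquad p\ge2,
\end{equation}
for all Borel sets $A$. Here $\mu$ is the law of $X$, $Z_p$ is its $L_p$-centroid body, and $\beta$ is a universal constant; see also the survey \cite{Latala}.

The conjecture was verified in \cite{LW} for log-concave product measures and for $\ell_r$-balls. Strzelecka, Strzelecki and Tkocz \cite{SST} proved the convex inequality with the optimal cost for independent symmetric coordinates with log-concave tails. For general log-concave measures, Lata{\l}a and Nayar \cite{LN} obtained \eqref{eq:CI} with $\beta$ polynomial in the dimension.

Three recent results bear on the problem. The KLS conjecture is now a theorem, proved by Bizeul, Klartag and Lehec \cite{BKL} using a criterion of Song and Zhang; see also \cite{BK}. It gives \eqref{eq:CI} with $\beta$ of order $p$. The log-Sobolev inequality of \cite{OpenAI} for subgaussian log-concave measures gives concentration with respect to Euclidean balls, which may be much larger than $Z_p$. Zhang \cite{Zhang} proved the comparison of weak and strong moments for all log-concave vectors and all norms. His bound on deviations from the mean contains a term which grows with the mean, so it does not give \eqref{eq:CI}, even for convex sets.

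We prove the isoperimetric form of \eqref{eq:CI} for all convex sets and all log-concave measures, with a constant depending neither on $n$ nor on $p$. In particular, \eqref{eq:CI} holds with a universal $\beta$ for every convex set of measure at most $(2e)^{-p}$. No independence, symmetry or tail assumption is needed. The KLS theorem is the only deep input.

We do not prove the full conjecture. Our results say nothing about non-convex sets or about upper deviations of convex functions. For convex sets of measure larger than $(2e)^{-p}$ we obtain \eqref{eq:CI} only with $\beta$ of order $\log p$ in general.

\section{Main results}

Throughout, $X$ is a random vector in $\RR^n$ whose law $\mu$ has a log-concave density. For $p\ge1$ the body $Z_p=Z_p(\mu)$ is defined by its support function
\[
h_{Z_p}(\theta)=\|\langle\theta,X\rangle\|_p=\bigl(\EE|\langle\theta,X\rangle|^p\bigr)^{1/p},
\]
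and the corresponding boundary measure is
\[
\mu_p^+(A)=\liminf_{r\to0^+}\frac{\mu(A+rZ_p)-\mu(A)}{r}.
\]
We write $\Lambda_\mu(\theta)=\ln\int e^{\langle\theta,x\rangle}d\mu(x)$ for the cumulant-generating function, $H(\nu|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$ for the relative entropy, and $f^*$ for the Legendre transform of $f$.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for every log-concave $\mu$, every $p\ge1$ and every convex set $A$ with $\mu(A)\le2^{-p}$,
\[
\mu_p^+(A)\ge c\,p\,\mu(A).
\]
\end{theorem}

The bound is sharp up to the value of $c$ (see Section~\ref{sec:example}). The case $p=1$ is the KLS inequality restricted to convex sets. For large $p$ the KLS inequality alone misses the factor $p$.

To state the integrated form, put $p_k=\max\{2^{-k}p,1\}$ for $0\le k\le k(p):=\lceil\log_2p\rceil$.

\begin{corollary}\label{cor:sets}
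Let $A$ be convex, $p\ge1$ and $s>0$. If $\mu(A+sZ_p)\le2^{-p}$, then
\begin{equation}\label{eq:growth}
\mu(A+sZ_p)\ge e^{cps}\mu(A).
\end{equation}
In particular, \eqref{eq:CI} holds with $\beta=1/c$ whenever $A$ is convex and $\mu(A)\le(2e)^{-p}$. For every convex $A$ we have
\begin{equation}\label{eq:sum}
\mu\Bigl(A+\beta\sum_{k=0}^{k(p)}Z_{p_k}\Bigr)\ge\min\{e^p\mu(A),1/2\}.
\end{equation}
\end{corollary}

Given a norm $\|\cdot\|$ on $\RR^n$, let $\sigma(p)=\sup_{\|\theta\|_*\le1}\|\langle\theta,X\rangle\|_p$ be the $p$-th weak moment. Since $Z_p$ lies in the ball of radius $\sigma(p)$, applying Corollary~\ref{cor:sets} to sublevel sets gives the next result. Here $\Med$ is the smallest median.

\begin{corollary}\label{cor:norms}
Let $f$ be convex and $1$-Lipschitz with respect to $\|\cdot\|$, for instance $f=\|\cdot\|$, and let $p\ge1$. If $\PP(f(X)\le t)\le2^{-p}$, then
\[
\PP\bigl(f(X)\le t-s\sigma(p)\bigr)\le e^{-cps}\,\PP\bigl(f(X)\le t\bigr),\qquad s>0.
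\]
Moreover,
\[
\PP\Bigl(f(X)<\Med f(X)-\beta\sum_{k=0}^{k(p)}\sigma(p_k)\Bigr)\le2^{-p}.
\]
\end{corollary}

The last sum is of order $\sigma(p)$ when the weak moments grow at least like a positive power, and it is always $O(\sigma(p)\ln(2p))$. In the former case we obtain the lower-tail part of the fluctuation bound conjectured in \cite[Conjecture~3]{LW}.

Our second main result is a functional form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:LSI}
There is a universal constant $\beta$ with the following property. Let $\mu$ be symmetric and log-concave, let $f:\RR^n\to\RR$ be convex with $\int e^{-f}d\mu<\infty$, and let $\nu$ be the probability measure proportional to $e^{-f}\mu$. Then
\begin{equation}\label{eq:LSI}
H(\nu|\mu)\le\int\Lambda_\mu(\beta\nabla f)\,d\nu .
\end{equation}
\end{theorem}

By Jensen's inequality, the convex version of \eqref{eq:IC} implies the two inequalities
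\begin{equation}\label{eq:halves}
\EE e^{f\infconv\varphi(X)}\le e^{\EE f(X)}\qquad\text{and}\qquad e^{\EE f\infconv\varphi(X)}\,\EE e^{-f(X)}\le1 .
\end{equation}
Together they give it back with the cost $\varphi\infconv\varphi$. They are the dual forms of the two weak transport-entropy inequalities of \cite{GRST}. Theorem~\ref{thm:LSI} yields the second of them. Define
\[
\widetilde\Lambda_\mu(\theta)=\int_0^1\Lambda_\mu(t\theta)\,\frac{dt}{t^2}.
\]

\begin{corollary}\label{cor:IC}
Let $X$ be symmetric and log-concave. The second inequality in \eqref{eq:halves} holds for all convex Lipschitz functions $f$ bounded from below, with $\varphi=\widetilde\Lambda_\mu^*(\cdot/\beta)$ and a universal constant $\beta$.
\end{corollary}

\begin{remark}\label{rem:tilde}
We always have $\Lambda_\mu(\theta/2)\le\widetilde\Lambda_\mu(\theta)\le\Lambda_\mu(\theta)(2+\ln_+\Lambda_\mu(\theta))$. If $\Lambda_\mu(t\theta)\le Bt^{1+\delta}\Lambda_\mu(\theta)$ for all $t\in[0,1]$ and all $\theta$, then $\widetilde\Lambda_\mu\le(B/\delta)\Lambda_\mu$. In that case the cost in Corollary~\ref{cor:IC} is the Cram\'er transform up to scaling, which is optimal.
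\end{remark}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the remaining statements in Section~\ref{sec:functional}. Section~\ref{sec:example} uses the cube to show what is sharp and where the logarithm comes from.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the KLS theorem in the following form.

\begin{theorem}[{\cite[Theorem~1.1]{BKL}}]\label{thm:KLS}
There is a universal constant $\kappa\ge1$ such that every probability measure $\eta$ with a log-concave density and $\Cov(\eta)\le I$ satisfies
$\Var_\eta u\le\kappa\int|\nabla u|^2d\eta$ for all locally Lipschitz $u\in L^2(\eta)$.
\end{theorem}

The heart of the proof is an entropy bound for perturbations $e^{-f}\mu$, where $f$ is convex and $\Lambda_\mu(\nabla f)\le p$. Theorem~\ref{thm:KLS} would be effective if $|\nabla f|^2$ were of order $p$, but it may be of order $p^2$. We overcome this with three lemmas. The first shows that a random gradient satisfying a Poincar\'e inequality does have variance of order $p$. The second uses this to replace $f$ by a function with a Lipschitz gradient. The third treats such functions by interpolating through log-concave measures with bounded covariance.

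For a bounded random vector $\xi$ we write $\Var\xi=\EE|\xi-\EE\xi|^2$. We say that $\xi$ has \emph{Poincar\'e constant at most $\tau$} if $\Var\chi(\xi)\le\tau\,\EE|\nabla\chi(\xi)|^2$ for all smooth $\chi:\RR^n\to\RR$.

\begin{lemma}\label{lem:variance}
Let $\eta$ be a compactly supported isotropic log-concave measure. Let $\xi$ be a bounded random vector with Poincar\'e constant at most $\kappa$. Then
\[
\Var\xi\le4\kappa^2\,\EE\Lambda_\eta(2\xi).
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\eta$. This function is smooth, convex and nonnegative, with $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda(0)=I$. Hence $\zeta\mapsto\zeta+\nabla\Lambda(\zeta)$ is a diffeomorphism of $\RR^n$. For $y\in\RR^n$ let $\zeta=\zeta(y)$ and $w=w(y)$ be determined by
\[
y=\zeta+w,\qquad w=\nabla\Lambda(\zeta),
\]
and put $\Psi(y)=2\zeta(y)-y$. Then $y=\Psi(y)+2w(y)$. By convexity $\langle w,\zeta\rangle\ge0$, and
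\begin{equation}\label{eq:prox}
\Lambda(2y)\ge\Lambda(\zeta)+\langle w,2y-\zeta\rangle\ge\langle w,\zeta\rangle+2|w|^2.
\end{equation}

We claim that
\begin{equation}\label{eq:DPsi}
\|D\Psi(y)\|_{\HS}^2\le\kappa\langle w,\zeta\rangle .
\end{equation}
Let $\Sigma=\Sigma(s)=\nabla^2\Lambda(s\zeta)$ for $s\in[0,1]$. This is the covariance matrix of a log-concave vector $Y$ with law proportional to $e^{s\langle\zeta,x\rangle}\eta(dx)$. The vector $V=\Sigma^{-1/2}(Y-\EE Y)$ is isotropic, and
\[
N:=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}=\EE\bigl[\langle\Sigma^{1/2}\zeta,V\rangle\,V\otimes V\bigr].
\]
We apply Theorem~\ref{thm:KLS} to a quadratic form, which is the usual way of bounding third moments (see \cite{Eldan,Letwin}):
\begin{align*}
\|N\|_{\HS}^2&=\EE\bigl[\langle\Sigma^{1/2}\zeta,V\rangle\langle NV,V\rangle\bigr]\\
&\le|\Sigma^{1/2}\zeta|\bigl(\Var\langle NV,V\rangle\bigr)^{1/2}
\le2\sqrt\kappa\,|\Sigma^{1/2}\zeta|\,\|N\|_{\HS}.
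\end{align*}
Now $D\Psi(y)=2(I+\Sigma(1))^{-1}-I$, while $2(I+\Sigma(0))^{-1}-I=0$. The derivative of $2(I+\Sigma(s))^{-1}$ equals $-2RNR$, where $R=\Sigma^{1/2}(I+\Sigma)^{-1}$ has operator norm at most $1/2$. Therefore
\[
\|D\Psi(y)\|_{\HS}^2\le\Bigl(\sqrt\kappa\int_0^1|\Sigma(s)^{1/2}\zeta|\,ds\Bigr)^2
\le\kappa\int_0^1\langle\Sigma(s)\zeta,\zeta\rangle\,ds=\kappa\langle w,\zeta\rangle,
\]
which is \eqref{eq:DPsi}.

Finally, apply the Poincar\'e inequality for $\xi$ to the coordinates of $\Psi$. With $\zeta$ and $w$ evaluated at $\xi$,
\[
\Var\xi\le2\Var\Psi(\xi)+8\,\EE|w|^2\le2\kappa^2\,\EE\langle w,\zeta\rangle+8\,\EE|w|^2 .
\]
The assertion follows from \eqref{eq:prox}.
\end{proof}

In the next two lemmas $\mu$ is compactly supported. We fix a compact convex symmetric set $S\subset\RR^n$ and a number $q>0$, and we assume that
\begin{equation}\label{eq:standing}
\Lambda_\eta\le q\ \text{ on }2S
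\end{equation}
for some compactly supported isotropic log-concave measure $\eta$. Since $\Lambda_\eta$ is convex and vanishes at $0$, Lemma~\ref{lem:variance} shows that
\begin{equation}\label{eq:var}
\Var\xi\le4\kappa^2rq
\end{equation}
whenever $0<r\le1$ and $\xi$ takes values in $rS$ and has Poincar\'e constant at most $\kappa$.

A convex function $f:\RR^n\to\RR$ is said to have \emph{slopes in $S$} if all its subgradients belong to $S$. In this case $f(x)=\max_{\theta\in S}\{\langle\theta,x\rangle-f^*(\theta)\}$.

\begin{lemma}\label{lem:smoothing}
Let $f$ be a convex function with slopes in $S$. There is a convex $C^1$ function $g\le f$ with slopes in $S$ such that $\nabla g$ is $1$-Lipschitz and
\[
\ln\int e^{-g}d\mu\le\ln\int e^{-f}d\mu+4\kappa^2q .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$ and $a\in S$ consider the Moreau envelope with centre $a$,
\[
f_{s,a}(x)=\max_{\theta\in S}\Bigl\{\langle\theta,x\rangle-f^*(\theta)-\frac s2|\theta-a|^2\Bigr\}.
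\]
Clearly $f_{s,a}\le f_{0,a}=f$. For $s>0$ the maximiser $\theta=\theta_{s,a}(x)$ is unique, continuous in $(s,a,x)$, and $1/s$-Lipschitz in $x$. Thus $f_{s,a}(x)$ is of class $C^1$, with
\[
\nabla_xf_{s,a}=\theta,\qquad\nabla_af_{s,a}=s(\theta-a),\qquad\partial_sf_{s,a}=-\tfrac12|\theta-a|^2 .
\]
Put
\[
F(s,a)=\ln\int e^{-f_{s,a}}d\mu,\qquad\Phi(s)=\min_{a\in S}F(s,a).
\]
The function $\Phi$ is continuous on $[0,1]$, and $\Phi(0)=\ln\int e^{-f}d\mu$.

Fix $s\in(0,1)$ and a minimiser $a$. Write $h=f_{s,a}$, and let $Y$ have law proportional to $e^{-h}\mu$. The point $b=\EE\nabla h(Y)$ lies in $S$. The derivative of $F(s,\cdot)$ at $a$ in the direction $b-a$ equals $-s|b-a|^2$, so minimality forces $a=b$. Since $\Phi\le F(\cdot,a)$ with equality at $s$, the upper right Dini derivative of $\Phi$ satisfies
\begin{equation}\label{eq:dini}
D^+\Phi(s)\le\partial_sF(s,a)=\tfrac12\Var\nabla h(Y).
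\end{equation}

The vector $\xi=\sqrt s\,\nabla h(Y)$ has Poincar\'e constant at most $1$. To see this, suppose first that $h$ is smooth and $0<\nabla^2h\le I/s$. Since $\mu$ is log-concave, the Brascamp--Lieb inequality \cite{BL} gives
\[
\Var u(Y)\le\EE\bigl\langle(\nabla^2h(Y))^{-1}\nabla u(Y),\nabla u(Y)\bigr\rangle .
\]
For $u=\chi(\sqrt s\,\nabla h)$ the right-hand side equals
\[
s\,\EE\bigl\langle\nabla^2h(Y)\nabla\chi(\xi),\nabla\chi(\xi)\bigr\rangle\le\EE|\nabla\chi(\xi)|^2 .
\]
In general, mollify $h$, add $\delta|x|^2$ and let $\delta\to0$. The functions and their gradients converge uniformly on the support of $\mu$, so the inequality persists.

As $\xi\in\sqrt s\,S$, \eqref{eq:var} and \eqref{eq:dini} give $D^+\Phi(s)\le2\kappa^2q/\sqrt s$. Hence $\Phi(1)\le\Phi(0)+4\kappa^2q$. Take $g=f_{1,a}$, where $a$ minimises $F(1,\cdot)$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
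Suppose that $\mu$ is centred. Let $\nu$ be a probability measure with barycentre $m$, whose density with respect to $\mu$ lies between two positive constants. Assume that
\begin{equation}\label{eq:position}
\int x\otimes x\,d\mu+\int x\otimes x\,d\nu=I .
\end{equation}
If $g$ is a convex $C^1$ function with slopes in $S$ and $\nabla g$ is $1$-Lipschitz, then
\[
2\Bigl(\int g\,d\mu-\int g\,d\nu\Bigr)\le H(\nu|\mu)+8\kappa^3q+2\max_{\theta\in S}\langle\theta,m\rangle .
\]
\end{lemma}

\begin{proof}
The covariance matrices of the measures proportional to $e^{-2\lambda g}\mu$ need not stay bounded. We therefore introduce Lagrange multipliers for the first two moments. For $\lambda\in[0,1]$, $b\in\RR^n$ and a positive semidefinite matrix $Q$, let
\[
\Theta(\lambda,b,Q)=\ln\int\exp\bigl(-2\lambda g(x)+\langle b,x-\lambda m\rangle-\langle Qx,x\rangle\bigr)d\mu(x)+\tr Q,
\]
and put $\psi(\lambda)=\inf_{b,Q}\Theta(\lambda,b,Q)$. Recall the Gibbs inequality $\ln\int e^u d\mu\ge\int u\,d\rho-H(\rho|\mu)$. Applying it with $\rho=\mu$ and with $\rho=\nu$, and using \eqref{eq:position}, we get
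\begin{equation}\label{eq:ends}
\psi(0)\ge0,\qquad\psi(1)\ge-2\int g\,d\nu-H(\nu|\mu).
\end{equation}

We first check that the infimum is attained. In this paragraph $C$ and $\delta>0$ may depend on $\mu$, $\nu$ and $g$, but not on $(\lambda,b,Q)$. The measure $\rho=(1-\lambda)\mu+\lambda\nu$ has barycentre $\lambda m$ and satisfies $\rho\le C\mu$. By \eqref{eq:position}, also $\int x\otimes x\,d\rho\le(1-\delta)I$. The function
\[
W(x)=\langle b,x-\lambda m\rangle-\langle Qx,x\rangle+\int\langle Qy,y\rangle\,d\rho(y)
\]
has $\rho$-mean zero, so
\[
\Theta\ge-C+\delta\tr Q+\ln\int e^Wd\rho\ge-C+\delta\tr Q+\ln_+\Bigl(\frac12\int|W|\,d\rho\Bigr).
\]
Moreover, $\int|W|\,d\rho\ge\delta|b|-C\tr Q$. Thus $\Theta\to\infty$ as $|b|+\tr Q\to\infty$, uniformly in $\lambda$. It follows that the infimum is attained and that $\psi$ is continuous.

Fix $\lambda_0\in(0,1)$ and a minimiser $(b_0,Q_0)$. Let $Y$ have law proportional to
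\[
\exp\bigl(-2\lambda_0g(x)+\langle b_0,x\rangle-\langle Q_0x,x\rangle\bigr)\mu(dx).
\]
This law is log-concave. Replacing $Q_0$ by $Q_0+t\,v\otimes v$ and differentiating at $t=0^+$ shows that $\EE\langle v,Y\rangle^2\le|v|^2$ for all $v$. Thus Theorem~\ref{thm:KLS} applies to $Y$. Since $\nabla g$ is $1$-Lipschitz, $\nabla g(Y)$ has Poincar\'e constant at most $\kappa$. Put $a=\EE\nabla g(Y)\in S$. By Theorem~\ref{thm:KLS} and \eqref{eq:var},
\[
\Var\bigl(g(Y)-\langle a,Y\rangle\bigr)\le\kappa\Var\nabla g(Y)\le4\kappa^3q .
\]
The smooth function $\lambda\mapsto\Theta(\lambda,b_0+2(\lambda-\lambda_0)a,Q_0)$ lies above $\psi$ and touches it at $\lambda_0$. Its second derivative at $\lambda_0$ is
\[
4\Var\bigl(g(Y)-\langle a,Y\rangle\bigr)-4\langle a,m\rangle\le B:=16\kappa^3q+4\max_{\theta\in S}\langle\theta,m\rangle .
\]
Consequently, if $B'>B$ and $\ell$ is affine, then $\psi(\lambda)-B'\lambda^2/2-\ell(\lambda)$ has no local minimum in $(0,1)$. This means that $\psi(\lambda)-B\lambda^2/2$ is concave on $[0,1]$. Since $\psi(0)\ge0$, we conclude that
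\[
\psi(1)-\frac B2\le\frac{\psi(\lambda)}{\lambda}\le\frac{\Theta(\lambda,0,0)}{\lambda}\longrightarrow-2\int g\,d\mu\qquad\text{as }\lambda\to0^+ .
\]
Together with \eqref{eq:ends}, this proves the lemma.
\end{proof}

We now combine the lemmas, dropping the assumption of compact support. The Euclidean structure will be chosen to fit both $\mu$ and its perturbation.

\begin{proposition}\label{prop:entropy}
Let $\mu$ be log-concave, $p>0$ and $0<\eps\le1/2$. Let $T$ be a compact convex symmetric set on which $\Lambda_\mu\le p$. Let $f$ be a convex function with slopes in $\eps T$, and let $\nu$ be the probability measure proportional to $e^{-f}\mu$. If $d\nu/d\mu\le e^p$, then
\[
H(\nu|\mu)\le600\kappa^3\eps p .
\]
\end{proposition}

\begin{proof}
\step{Step 1 (reductions).} Condition $\mu$ and $\nu$ on a ball of radius $R$. As $R\to\infty$, the hypotheses hold with $p+o(1)$ in place of $p$. The relative entropies converge because $d\nu/d\mu$ is bounded. So we may assume that $\mu$ is compactly supported.

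By Jensen's inequality and the symmetry of $T$, the barycentre $\bar x$ of $\mu$ satisfies $|\langle\theta,\bar x\rangle|\le p$ on $T$. After translating by $-\bar x$, the hypotheses hold with $2p$. It therefore suffices to treat centred $\mu$ and to prove the bound with $300$ instead of $600$.

\step{Step 2 (choice of position).} Let $X\sim\mu$, $Y\sim\nu$ and $U$ be independent, with $U$ uniform on $[-\sqrt3,\sqrt3]$. Put $m=\EE Y$, and let $\eta$ be the law of
\[
X+(Y-m)+Um .
\]
Since $\nu$ is log-concave, so is $\eta$. It is centred and compactly supported, and its covariance matrix is $\EE X\otimes X+\EE Y\otimes Y$. The proposition is invariant under linear changes of variables, with $T$ transformed dually. Hence we may assume that \eqref{eq:position} holds, so that $\eta$ is isotropic.

On $T$ we have $\Lambda_\nu\le p+\Lambda_\mu\le2p$, and thus $|\langle\theta,m\rangle|\le2p$. It follows that
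\[
\Lambda_\eta(\theta)\le\Lambda_\mu(\theta)+\Lambda_\nu(\theta)+(1+\sqrt3)|\langle\theta,m\rangle|\le9p,\qquad\theta\in T .
\]
Therefore \eqref{eq:standing} holds with $S=\eps T$ and $q=18\eps p$. Also $\max_{\theta\in S}\langle\theta,m\rangle\le2\eps p$.

\step{Step 3 (the entropy bound).} Let $g$ be given by Lemma~\ref{lem:smoothing}. Using $g\le f$, Jensen's inequality and Lemma~\ref{lem:interpolation}, we obtain
\begin{align*}
H(\nu|\mu)&=-\int f\,d\nu-\ln\int e^{-f}d\mu
\le-\int g\,d\nu-\ln\int e^{-g}d\mu+4\kappa^2q\\
&\le\int g\,d\mu-\int g\,d\nu+4\kappa^2q
\le\tfrac12H(\nu|\mu)+8\kappa^3q+2\eps p .
\end{align*}
Hence $H(\nu|\mu)\le16\kappa^3q+4\eps p\le300\kappa^3\eps p$.
\end{proof}

We need two standard facts about log-concave measures (see \cite[Chapters~2 and~5]{BGVV}). First, there is a universal constant $C_0\ge1$ such that
\begin{equation}\label{eq:regular}
Z_p\subset Z_{p'}\subset C_0\frac{p'}{p}Z_p,\qquad1\le p\le p'.
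\end{equation}
Second, if $A$ is convex, then $r\mapsto\mu(A+rZ_p)$ is log-concave on $[0,\infty)$. So if $\mu(A)>0$ and $\gamma_p:=\mu_p^+(A)/\mu(A)$, then
\begin{equation}\label{eq:tangent}
\mu(A+rZ_p)\le e^{\gamma_pr}\mu(A),\qquad r>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Boundaries of convex sets are null, so we may assume that $A$ is closed. We may also assume that $\mu(A)=e^{-L}>0$. The hypothesis reads $p\le L/\ln2$.

\textbf{Case 1.} $L\ge12$. Put $c_1=1/(2eC_0)$ and
\[
T=\{\theta:\|\langle\theta,X\rangle\|_L\le c_1L\}.
\]
For $\theta\in T$ and $k>L$, \eqref{eq:regular} gives $\|\langle\theta,X\rangle\|_k\le k/(2e)$. Hence
\[
\EE e^{\langle\theta,X\rangle}\le\sum_{k\le L}\frac{(c_1L)^k}{k!}+\sum_{k>L}2^{-k}\le e^{c_1L}+1\le e^L .
\]
Let $\eps=1/(1200\kappa^3)$ and $\lambda=\eps c_1L$, and define
\[
f(x)=\lambda\inf\{r\ge0:x\in A+rZ_L\}.
\]
This function is convex and has slopes in $\eps T$. It is nonnegative and vanishes on $A$, so the probability measure $\nu$ proportional to $e^{-f}\mu$ satisfies $d\nu/d\mu\le e^L$. Proposition~\ref{prop:entropy} gives $H(\nu|\mu)\le L/2$.

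Suppose that $\gamma_L\le\lambda/2$. By \eqref{eq:tangent}, for $t>1/2$,
\[
\int e^{-tf}d\mu=\int_0^\infty t\lambda e^{-t\lambda r}\mu(A+rZ_L)\,dr\le\frac{t}{t-1/2}\,e^{-L}.
\]
Taking $t=1$ gives $\int e^{-f}d\mu\le2e^{-L}$.Taking $t=3/4$ and using $fe^{-f}\le(4/e)e^{-3f/4}$ gives $\int f\,d\nu\le12/e$. Therefore
\[
H(\nu|\mu)\ge L-\ln2-12/e>L/2,
\]
a contradiction. Thus $\gamma_L\ge\eps c_1L/2$.

If $p\le L$, then \eqref{eq:regular} gives $\gamma_p\ge p\gamma_L/(C_0L)$. If $L<p\le L/\ln2$, then $\gamma_p\ge\gamma_L$. In both cases $\gamma_p\ge cp$.

\textbf{Case 2.} $L<12$, so that $p<18$. After a linear change of variables $Z_2$ is the Euclidean unit ball, and then $\Cov(\mu)\le I$. Let $d$ be the Euclidean distance to $A$. Theorem~\ref{thm:KLS} gives $e^{-12}(\EE d(X))^2\le\Var d(X)\le\kappa$. By Markov's inequality, $\mu(A+RZ_2)\ge3/4$ for $R=4e^6\sqrt\kappa$. Since $\mu(A)\le1/2$, \eqref{eq:tangent} shows that $\gamma_2\ge R^{-1}\ln(3/2)$. Finally, $Z_2\subset2C_0Z_p$, so $\gamma_p\ge\gamma_2/(2C_0)$.
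\end{proof}

\section{Concentration and functional inequalities}\label{sec:functional}

We first integrate the isoperimetric inequality. We then pass to Theorem~\ref{thm:LSI} through level sets and tensorisation, and to Corollary~\ref{cor:IC} through a Hamilton--Jacobi flow.

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
We may assume that $\mu(A)>0$. The function $r\mapsto\ln\mu(A+rZ_p)$ is concave. If $\mu(A+sZ_p)\le2^{-p}$, then Theorem~\ref{thm:main}, applied to $A+sZ_p$, shows that its right derivative at $s$ is at least $cp$. This gives \eqref{eq:growth}. With $\beta=1/c$ we get, for every convex $A$,
\begin{equation}\label{eq:onestep}
\mu(A+\beta Z_p)\ge\min\{e^p\mu(A),2^{-p}\}.
\end{equation}
If $\mu(A)\le(2e)^{-p}$, this implies \eqref{eq:CI} and \eqref{eq:sum}.

Otherwise $\mu(A+\beta Z_{p_0})\ge2^{-p_0}$. Since $p_{k-1}\le2p_k$, \eqref{eq:onestep} shows that adding $\beta Z_{p_k}$ to a convex set of measure at least $2^{-p_{k-1}}$ produces a convex set of measure at least $2^{-p_k}$. As $p_{k(p)}=1$, \eqref{eq:sum} follows.
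\end{proof}

In the rest of this section $\mu$ is symmetric. Let $\mu_R$ denote $\mu$ conditioned on the centred ball of radius $R$, where $R$ is so large that the ball has measure at least $1/2$. Since $2(\cosh t-1)\le\cosh(2t)-1$, we have
\begin{equation}\label{eq:truncation}
\Lambda_{\mu_R}(\theta)\le\Lambda_\mu(2\theta).
\end{equation}
We shall also use the bound
\begin{equation}\label{eq:moment}
\|\langle\theta,X\rangle\|_p\le2\bigl(p+\Lambda_\mu(\theta)\bigr),\qquad p\ge1 .
\end{equation}
To prove it when $\Lambda_\mu(\theta)<\infty$, put $t=p/(p+\Lambda_\mu(\theta))$. Then $\Lambda_\mu(t\theta)\le p$. The inequality $|y|^p\le(p/e)^p(e^y+e^{-y})$ now gives $\|\langle t\theta,X\rangle\|_p\le2p$.

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
By \eqref{eq:truncation}, at the price of doubling $\beta$ we may prove the theorem for $\mu_R$ and then let $R\to\infty$. So assume that $\mu$ is compactly supported. We may also assume that $H:=H(\nu|\mu)>0$.

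Let $F=e^{-f}/\int e^{-f}d\mu$, fix $p\ge1$, and put $F_r(x)=\max_{z\in Z_p}F(x-rz)$. The sets $A_s=\{F>s\}$ are convex, and $\{F_r>s\}=A_s+rZ_p$. Hence
\[
\int(F_r-F)\,d\mu\ge\int_{2^p}^\infty\bigl(\mu(A_s+rZ_p)-\mu(A_s)\bigr)ds .
\]
For $s\ge2^p$ we have $\mu(A_s)\le2^{-p}$. Divide by $r$ and let $r\to0^+$. On the left we use dominated convergence, as $F$ is locally Lipschitz. On the right we use Fatou's lemma and Theorem~\ref{thm:main}. This gives
\[
\int h_{Z_p}(\nabla f)\,d\nu\ge cp\int(F-2^p)_+\,d\mu=cp\int\Bigl(1-\frac{2^p}{F}\Bigr)_+d\nu .
\]
Put $\gamma=4/c$ and apply \eqref{eq:moment} with $\theta=\gamma\nabla f$. We obtain
\begin{equation}\label{eq:defective}
2p\int\Bigl(1-\frac{2^p}{F}\Bigr)_+d\nu\le p+\int\Lambda_\mu(\gamma\nabla f)\,d\nu .
\end{equation}

Now apply \eqref{eq:defective} to the measure $\mu^{\otimes N}$ and the function $\sum_{j\le N}f(x_j)$, with $p=NH/2$ and $N$ large. The integral on the right is multiplied by $N$. By the law of large numbers, $N^{-1}\sum_j\ln F(x_j)\to H$ in $\nu^{\otimes N}$-probability, so the integral on the left tends to $1$. Dividing by $N$ and passing to the limit gives
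\[
H\le2\int\Lambda_\mu(\gamma\nabla f)\,d\nu\le\int\Lambda_\mu(2\gamma\nabla f)\,d\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IC}]
We follow the method of Bobkov, Gentil and Ledoux \cite{BGL}; see \cite{AS} for its use with convex functions. Assume first that $\mu$ is compactly supported, and let $\beta$ be the constant of Theorem~\ref{thm:LSI}. For $t\in[0,1]$ put
\[
G_t(\theta)=\int_t^1\Lambda_\mu(\beta s\theta)\,\frac{ds}{s^2},\qquad
f_t(x)=\max_\theta\{\langle\theta,x\rangle-f^*(\theta)-G_t(\theta)\}.
\]
The domain of $f^*$ is bounded, so $f_t$ depends continuously on $t\in[0,1]$ in the uniform norm. Moreover, $f_1=f$ and $f_0=f\infconv G_0^*=f\infconv\varphi$.

For $0<t<1$ the function $G_t$ is strictly convex. Hence the maximiser is unique, $f_t(x)$ is $C^1$ in $(t,x)$, and $t^2\partial_tf_t=\Lambda_\mu(\beta t\nabla f_t)$. Let $\nu_t$ be the probability measure proportional to $e^{-tf_t}\mu$, and put $K(t)=t^{-1}\ln\int e^{-tf_t}d\mu$. By Theorem~\ref{thm:LSI} applied to $tf_t$,
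\[
t^2K'(t)=H(\nu_t|\mu)-\int\Lambda_\mu(\beta t\nabla f_t)\,d\nu_t\le0 .
\]
Thus $\ln\int e^{-f}d\mu=K(1)\le K(0^+)=-\int f\infconv\varphi\,d\mu$.

For general $\mu$, \eqref{eq:truncation} shows that $\mu_R$ satisfies this inequality with the cost $\varphi=\widetilde\Lambda_\mu^*(\cdot/(2\beta))$. Since $\inf f\le f\infconv\varphi\le f$, we may let $R\to\infty$.
\end{proof}

It remains to justify the two-sided bound in Remark~\ref{rem:tilde}. The lower bound follows by integrating over $[1/2,1]$ only. For the upper bound let $L=\Lambda_\mu(\theta)\in(0,\infty)$ and $t_0=\min\{1,1/L\}$. On $[t_0,1]$ we use $\Lambda_\mu(t\theta)\le tL$, which contributes at most $L\ln_+L$. For $t\le t_0$, the power series of $\cosh$ gives
\[
\Lambda_\mu(t\theta)\le(t/t_0)^2\bigl(e^{\Lambda_\mu(t_0\theta)}-1\bigr)\le2t^2L/t_0,
\]
which contributes at most $2L$.

\section{An example}\label{sec:example}

Let $\mu$ be the uniform measure on $[-1,1]^n$. Then $Z_p\subset[-1,1]^n$ for every $p$. For an integer $1\le j\le n$ let
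\[
A_j=\{x:|x_i|\le1/2\text{ for }i\le j\}.
\]
We have $\mu(A_j)=2^{-j}$ and $\mu(A_j+rZ_p)\le(1/2+r)^j$, so
\begin{equation}\label{eq:cube}
\mu_p^+(A_j)\le2j\,\mu(A_j)\qquad\text{for all }p\ge1 .
\end{equation}
Taking $p=j$ shows that Theorem~\ref{thm:main} is sharp.

The same sets explain the sum in \eqref{eq:sum}. By \eqref{eq:cube}, the best isoperimetric inequality with respect to $Z_p$ guarantees only a growth rate of order $j$ at measure $2^{-j}$. Integrating such a rate from $2^{-p}$ to $1/2$, for $p\le n$, takes a time of order $\sum_{j\le p}1/j$. Yet the cube satisfies \eqref{eq:CI} with a universal constant \cite{LW}. So the logarithm cannot be removed by improving the isoperimetric inequality. One would have to use that the sets which are extremal at different levels are not enlargements of one another.

The energy in Theorem~\ref{thm:LSI} is also optimal here. Let $n=1$, so that $\Lambda_\mu(\theta)$ is of order $\min\{\theta^2,|\theta|\}$. Suppose that \eqref{eq:LSI} holds with $\Lambda_\mu(\beta\,\cdot)$ replaced by an even function $E\ge0$ with $E(0)=0$. Linear functions $f$ show that $E$ is at least quadratic near zero. For $f(x)=Mx_+$ we have $\nu((0,1])\le1/M$, and $H(\nu|\mu)\to\ln2$ as $M\to\infty$. Hence $\liminf_{M\to\infty}E(M)/M\ge\ln2$. Thus linear growth at infinity is necessary, although the entropy of the exponential tilts of $\mu$ grows only logarithmically.

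Finally, the example shows why the smoothing in Lemma~\ref{lem:smoothing} is needed. If $\xi$ is uniformly distributed on $\{\pm pe_1,\dots,\pm pe_n\}$, then $\Lambda_\mu(2\xi)\le2p$, while $\Var\xi=p^2$. This is the distribution of the gradient of $p\|x\|_\infty$ under $\mu$. Lemma~\ref{lem:variance} therefore fails for general gradients, and the Poincar\'e hypothesis on $\xi$ cannot be dropped.

\end{document}
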